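\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Loose Hamiltonian cycles forced by large $d$-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all but finitely many triples $(k,\ell,d)$ with $1\le\ell<k/2$ and $1\le d<k$, we determine the minimum $d$-degree threshold for Hamiltonian $\ell$-cycles in $k$-uniform hypergraphs. For some triples with $d<\ell$ the threshold comes from a hypergraph with two dense parts and exceeds the bound given by the space barriers. For these triples we determine it up to $o(n^{k-d-1})$, and for the others we obtain the sharp bound. This extends a theorem of Bastos, Mota, Schacht, Schnitzer, and Schulenburg for $d=k-2$.
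\end{abstract}

\keywords{hypergraphs, Hamiltonian cycles, degree conditions, tail inequalities}
\subjclass[2020]{05C65 (primary), 05C45, 60E15 (secondary)}

\maketitle

\section{Introduction}

Let $\cH$ be a $k$-uniform hypergraph, or \emph{$k$-graph}, on $n$ vertices. The \emph{degree} of a set of vertices is the number of edges containing it, and $\delta_d(\cH)$ is the smallest degree of a $d$-set. Throughout the paper $1\le\ell<k/2$ and $1\le d<k$. An \emph{$\ell$-cycle} is a cyclic sequence of edges in which consecutive edges share exactly $\ell$ vertices and all other pairs are disjoint. It is \emph{Hamiltonian} if it covers every vertex. We call the shared $\ell$-sets its \emph{joints}. An \emph{$\ell$-path} is a linear sequence of this kind with two further joints, its \emph{ends}, one in the first and one in the last edge. All joints are pairwise disjoint. We write
\[
 s=k-\ell,\qquad m=k-d,\qquad t=n/s,
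\]
and we assume that $t$, the number of edges of a Hamiltonian $\ell$-cycle, is an integer.

Which minimum $d$-degree forces a Hamiltonian $\ell$-cycle? For $d=k-1$ the asymptotic answer was found in~\cite{KO,KKMO,HS}, and Han and Zhao~\cite{HZa} found the exact one. For $d=k-2$ the case $k=3$ was settled in~\cite{BHS,HZb}, and the remaining cases by Bastos, Mota, Schacht, Schnitzer, and Schulenburg~\cite{BMSSSa,BMSSSb}.

\begin{theorem}[\cite{BMSSSb}]\label{thm:old}
Let $k\ge4$, let $n$ be large, and put $a=\lceil t/2\rceil-1$. Let $\iota=1$ if $\ell=1$ and $t$ is even, and let $\iota=0$ otherwise. Every $k$-graph $\cH$ on $n$ vertices with $\delta_{k-2}(\cH)>\binom a2+a(n-a-k+2)+\iota$ has a Hamiltonian $\ell$-cycle.
\end{theorem}

For smaller $d$, asymptotic thresholds were obtained by Gan, Han, Sun, and Wang~\cite{GHSW} for $d=k-3$ and $k=2\ell+1\ge7$, and by Han, Sun, and Wang~\cite{HSW} for $(k,\ell,d)=(5,2,2)$. Lang and Sanhueza-Matamala~\cite{LS} reduced the asymptotic problem for $d>\ell$ to a fractional tiling problem. All these results have $d\ge\ell$. When $d<\ell$, the degree condition no longer guarantees that any two edges can be connected, and we shall see that this affects the answer.

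We now describe the extremal examples. Put
\[
 f(j)=\max\{j/2,\,j-\ell\},\qquad p_j=f(j)/s,\qquad J=\{1\}\cup\{j\colon 2\ell<j\le m\}.
\]
For each $j\in J$ we define a $k$-graph $\cX_j(n)$ on a vertex set $A\cup B$, where $|A|=\lceil f(j)t\rceil-1$ and $|B|=n-|A|$.

The hypergraph $\cX_1(n)$ is the usual space barrier, containing all $k$-sets that meet $A$. If $t$ is even, we add a $k$-graph on $B$ in which no two edges meet in exactly $0$ or $\ell$ vertices. We choose it with the largest possible minimum $d$-degree, which we denote by $\ex_d(|B|)$. At most $2|A|$ edges of a cycle meet $A$, so $\cX_1(n)$ has no Hamiltonian $\ell$-cycle. By a theorem of Frankl and F\"uredi~\cite{FF},
\begin{equation}\label{eq:FF}
\text{a $k$-graph on $b$ vertices with no intersection of size $\ell$ has $O(b^{s-1})$ edges.}
\end{equation}
Hence, for large $b$, we have $\ex_d(b)=0$ if $d\ge s$. If $d<s$, then $\ex_d(b)=O(b^{s-d-1})$, and the $k$-sets through a fixed $(\ell+1)$-set show that $\ex_d(b)\ge\binom{b-d-\ell-1}{s-d-1}$.

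For $j>2\ell$, the edges of $\cX_j(n)$ are the $k$-sets $e$ with
\[
 |e\cap A|\ge j\qquad\text{or}\qquad |e\cap A|<j-s.
\]
If $j>s$, we also fix $v_0\in A$ and add all $e\ni v_0$ with $|e\cap A|=j-s$. Edges of the second and third kind exist only if $j>s$, which requires $d<\ell$. Omitting a range of intersection sizes in order to destroy connectivity is an idea of Han and Zhao~\cite{HZc}. Here it is combined with a space barrier.

Suppose that $\cX_j(n)$ has a Hamiltonian $\ell$-cycle, and call a joint \emph{high} if it has at least $j-s$ vertices in $A$. If all joints are high, then all edges of the cycle are of the first kind, so $|A|\ge jt-\ell t$, which is false. An edge with exactly one high joint is of the third kind, and that joint contains $v_0$. So if some joint is not high, then at most one joint is high. Then no edge is of the first kind, and $|A|\le(j-s)t$, which is false as well.

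The relative degree in $\cX_j(n)$ of a $d$-set in $B$ tends to
\[
 \theta_j=\tau_j+\PP\big(\Bin(m,p_j)<j-s\big),\qquad\text{where}\qquad \tau_j=\PP\big(\Bin(m,p_j)\ge j\big).
\]
Let $\theta=\max_{j\in J}\theta_j$ and $\tau=\max_{j\in J}\tau_j$, and call $j\in J$ \emph{optimal} if $\theta_j=\theta$.

\begin{theorem}[Main Result]\label{thm:main}
There is an absolute constant $k_0$ such that the following holds whenever $d\ge\ell$ or $k\ge k_0$. Let $\eta>0$, let $n\in s\mathbb N$ be sufficiently large, and let
\[
 x(n)=\max\{\delta_d(\cX_j(n))\colon j\text{ is optimal}\}=(\theta+o(1))\tbinom{n-d}{k-d}.
\]
A $k$-graph $\cH$ on $n$ vertices has a Hamiltonian $\ell$-cycle in each of the following cases.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\delta_d(\cH)>x(n)$, and no optimal index exceeds $k-\ell$.
\item $\delta_d(\cH)>x(n)+\eta n^{k-d-1}$.
\end{enumerate}
In particular, the asymptotic minimum $d$-degree threshold for Hamiltonian $\ell$-cycles is $\theta$.
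\end{theorem}

By Lemma~\ref{lem:bin} below, $j=1$ is the only optimal index when $k-\ell\le2\ell d$. In this range the sharp condition is therefore
\[
 \delta_d(\cH)>\binom{n-d}{k-d}-\binom{b-d}{k-d}+\begin{cases}\ex_d(b)&\text{if $t$ is even,}\\0&\text{if $t$ is odd,}\end{cases}
 \qquad b=n-\lceil t/2\rceil+1.
\]
The range includes $d=k-2$, the case of Theorem~\ref{thm:old}.

The edges of the second kind do matter. Let $d=1$ and $\ell=\lfloor k^{3/4}\rfloor$ with $k\to\infty$. Then $\tau_1\to1-e^{-1/2}$, whereas $\tau_j\to1/2$ for $j=k-\lceil k^{1/4}\rceil$ by the central limit theorem. By Lemma~\ref{lem:bin}, every index with $\tau_j=\tau$ exceeds $s$, and so $\theta>\tau$.

Theorem~\ref{thm:main} falls short of a complete solution in three ways. It leaves out the finitely many triples with $d<\ell$ and $k<k_0$, and we do not compute $k_0$. If an optimal index exceeds $k-\ell$, an error term $o(n^{k-d-1})$ remains. Finally, for $d<k-\ell$ we give only the order of magnitude of $\ex_d(b)$.

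Given $j\in J$ and a vertex set $A$, call a $k$-set $e$ \emph{middle} if $j-s\le|e\cap A|<j$. We say that $\cH$ is \emph{$(j,\xi)$-extremal} if there is a set $A$ with $\big||A|-p_jn\big|\le\xi n$ for which at most $\xi n^k$ edges are middle. Theorem~\ref{thm:main} is a direct consequence of the next two theorems, in which we assume that $d\ge\ell$ or $k\ge k_0$.

\begin{theorem}[Non-extremal Case]\label{thm:nonext}
For every $\xi>0$ there is $\gamma>0$ such that the following holds for large $n\in s\mathbb N$. If $\delta_d(\cH)\ge(\theta-\gamma)\binom{n-d}{m}$ and $\cH$ is not $(j,\xi)$-extremal for any optimal $j$, then $\cH$ has a Hamiltonian $\ell$-cycle.
\end{theorem}

\begin{theorem}[Extremal Case]\label{thm:ext}
For every optimal $j$ and every $\eta>0$ there is $\xi>0$ such that the following holds for large $n\in s\mathbb N$. Let $\cH$ be $(j,\xi)$-extremal with $\delta_d(\cH)>\delta_d(\cX_j(n))$. If $j>s$, suppose also that $\delta_d(\cH)>\delta_d(\cX_j(n))+\eta n^{m-1}$. Then $\cH$ has a Hamiltonian $\ell$-cycle.
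\end{theorem}

Section~\ref{sec:overview} outlines the argument and states the Main Lemma, which is proved in Sections~\ref{sec:tail} and~\ref{sec:main}. Theorems~\ref{thm:nonext} and~\ref{thm:ext} are proved in Sections~\ref{sec:nonext} and~\ref{sec:ext}.

\section{Overview}\label{sec:overview}

For a real vector $x$ with entries $x_1\ge x_2\ge\cdots$ in decreasing order, let
\[
 \Phi(x)=\sum_i\big(f(i)-f(i-1)\big)x_i.
\]
Thus the $2\ell$ largest entries count half and the others count fully. The function $\Phi$ is symmetric and increasing. It is also concave, being the minimum over all ways of choosing the entries that count half.

By the framework of~\cite{LS}, Theorem~\ref{thm:nonext} reduces to finding a perfect fractional cycle tiling in the largest component of a random sample. If there is none, then linear programming duality gives vertex weights $w$ of mean at most $1$, and a $d$-set $D$, such that $\Phi(w)\ge s$ on the link of $D$ in this component. This step follows Alon et al.~\cite{AFHRRS}. We then have to bound the link in the largest component together with the link in all the other components.

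Put $r=\ell-d$, so that $m=s+r$. Let $V$ be a finite set, and write $\mu$ for the uniform probability measure on $V$ and on its powers. A \emph{configuration} consists of a function $w\colon V\to[0,2s]$ of mean at most $1$ and two sets $L_1,L_2\subseteq V^m$, invariant under permuting coordinates, with the following properties.
\begin{itemize}
\item $\Phi(w(x_1),\dots,w(x_m))\ge s$ for all $x\in L_1$.
\item If $d\ge\ell$, then $L_2=\emptyset$.
\item If $d<\ell$, then $\mu(L_1)\ge1/7$, and the projections of $L_1$ and $L_2$ to the first $r$ coordinates are disjoint.
\end{itemize}
For $A\subseteq V$ let $|x|_A$ be the number of coordinates of $x$ in $A$. For $j\in J$ let
\[
 \err(j,A)=|\mu(A)-p_j|+\mu\big(|w-\one_A/p_j|>\tfrac1{4k}\big)+\mu\big(x\in L_1\cup L_2\colon j-s\le|x|_A<j\big).
\]

\begin{lemma}[Main Lemma]\label{lem:main}
Let $d\ge\ell$ or $k\ge k_0$. For every $\xi>0$ there is $\gamma>0$ such that every configuration with $\mu(L_1)+\mu(L_2)\ge\theta-\gamma$ satisfies $\err(j,A)\le\xi$ for some optimal $j$ and some $A\subseteq V$.
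\end{lemma}

We first prove $\mu(L_1)\le\tau$, with a quantitative form of stability. For this we use the theorem of Vlassis and Thomas~\cite{VT} on Gaffke's statistic, as Fu et al.~\cite{Fu} did in their proof of Feige's conjecture. (For the ordinary sum, which governs matchings, the sharp bound for identically distributed variables is due to Chi, Sun, and Wang~\cite{CSW}.) The set $L_2$ is exponentially small in $k$. Hence, for large $k$, stability forces $w$ to be almost two-valued, and a local calculation finishes the proof.

Two proofs argue by contradiction along a sequence of counterexamples, each of which comes with a number $0<\eps\le e^{-\sqrt k}$. A quantity is \emph{negligible} if for every $C$ it is eventually at most $\eps^C$ in absolute value. It is \emph{moderate} if for some $C$ it is eventually at most $\eps^{-C}$ in absolute value, and \emph{appreciable} if it is positive and has a moderate reciprocal. Powers of $k$ are moderate. We write $x\approx y$ if $x-y$ is negligible, and $x\lesssim y$ if $\max\{x-y,0\}$ is negligible. After passing to a subsequence, each of finitely many given nonnegative quantities is negligible or appreciable.

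We end this section with some binomial estimates. When $j\in J$ is fixed, we write
\[
 p=p_j,\quad c=j-s,\quad Y\sim\Bin(m-1,p),\quad \beta=\PP(Y=j-1),\quad\beta'=\PP(Y=c-1).
\]

\begin{lemma}\label{lem:bin}
Let $j\in J$ and $j>1$. Then $\theta_j-\tau_j\le e^{-s/4}$ and $\beta'\le se^{-s/4}$. If
\begin{equation}\label{eq:odds}
 \tau_j/(1-\tau_j)>m/(2s),
\end{equation}
then
\[
 2\ell d<s,\quad \min\{\ell,k-j\}<2s^{2/3},\quad \beta>\frac{1-\tau_j}k,\quad \PP(Y\le j-2)\le\Big(j-\ell-\frac1k\Big)\beta.
\]
Condition~\eqref{eq:odds} holds if $\tau_j\ge\tau_1$, and also if $d<\ell$ and $\tau_j\ge\tau_1-1/100$. In particular, it holds for every optimal $j>1$ when $d\ge\ell$ or $k$ is large.
\end{lemma}

\begin{proof}
Let $Z\sim\Bin(m,p)$ and $\Delta=j-mp=\ell(1-p)+dp\ge1$. Since $\ell\le sp$ and $d\le k-j=s(1-p)$, we have $\Delta\le s/2$. So $mp-c\ge s/2$, and Hoeffding's inequality gives $\PP(Z<c)\le e^{-s/4}$. Moreover, $(1-p)\beta'\le\PP(Z<c)$ and $1-p\ge1/s$.

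Assume~\eqref{eq:odds}. Cantelli's inequality gives $\tau_j/(1-\tau_j)\le mp(1-p)/\Delta^2$, so $\Delta^2<2sp(1-p)$. As $\Delta^2\ge4\ell dp(1-p)$ and $\Delta\ge\ell(1-p)$, we obtain $2\ell d<s$ and $\ell^2(k-j)<2s^2$. Next, de Moivre's identity gives
\[
 mp(1-p)\beta=\EE\big[(Z-mp)\one_{Z\ge j}\big]\ge(\Delta+1)\tau_j-\PP(Z=j)\ge2\tau_j-mp\beta/j.
\]
Together with~\eqref{eq:odds} this yields $1-\tau_j<(j-\ell)(1-p+1/j)\beta$. The last two bounds follow, because $1-\tau_j=\PP(Y\le j-2)+(1-p)\beta$.

Finally, $\tau_1/(1-\tau_1)\ge e^x-1>x+x^2/2$ for $x=m/(2s)$, and $1/2<x<1$ when $d<\ell$. This gives the two sufficient conditions. An optimal $j$ has $\tau_j\ge\tau-e^{-s/4}$, and it has $\tau_j=\tau$ if $d\ge\ell$.
\end{proof}

\section{A tail inequality}\label{sec:tail}

Let $E_1,\dots,E_{m+1}$ be independent standard exponential variables. For $y\in\mathbb R^{m+1}$ and $x\in[0,\infty)^m$ put
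\[
 F(y)=\PP\Big(\sum_i y_iE_i\le0\Big)\qquad\text{and}\qquad K(x)=F(x_1-1,\dots,x_m-1,-1).
\]
The function $K$ is decreasing. It is $1$-Lipschitz in each coordinate, because $E_{m+1}$ has density at most $1$.

\begin{theorem}[Vlassis and Thomas~\cite{VT}]\label{thm:VT}
If $X=(X_1,\dots,X_m)$ has independent nonnegative coordinates of mean at most $1$, then $\PP(K(X)\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.
\end{theorem}

Call $x\in\mathbb R^m$ \emph{$\eps$-tight} if it is within $\eps$, in the maximum norm, of a permutation of $\one_{[j]}/p_j$ for some $j\in J$ with $\tau_j\ge\tau-k\eps$.

\begin{lemma}\label{lem:K}
We have $\tau\le1-1/e$. Moreover, there is an absolute constant $C\ge1$ such that the following holds for all $k,\ell,d$ and all $0<\eps\le e^{-\sqrt k}$. If $x\in[0,2s]^m$ and $\Phi(x)\ge s$, then $K(x)\le\tau$, and $K(x)\le\tau-\eps^C$ unless $x$ is $\eps$-tight.
\end{lemma}

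The proof perturbs the coefficients of a sum of exponential variables, in the manner of Sz\'ekely and Bakirov~\cite{SB} and of Rinott, Scarsini, and Yu~\cite{RSY}.

\begin{proof}
If $m=1$, then $x=(2s)$ and $K(x)=\tau_1=1/(2s)$. So let $m\ge2$. Put $q_i=f(i)-f(i-1)$ for $i\le m$ and $q_{m+1}=s-f(m)\ge1$. The $q_i$ are nondecreasing and sum to $s$. Let $\cC$ be the set of nonincreasing $y\in\mathbb R^{m+1}$ with $\sum q_iy_i=0$ and $y_1-y_{m+1}=1$. It is a simplex with vertices $y^{(j)}=\one_{[j]}-p_j\one$ for $j\in[m]$. The barycentric coordinates of $y$ are its \emph{gaps} $y_j-y_{j+1}$. The relation between the beta and binomial distributions gives $F(y^{(j)})=\PP(\Bin(m,p_j)\ge j)$. Let $M=\max_\cC F\ge\tau$.

We prove the second assertion with $K(x)\le M$ and $K(x)\le M-\eps^C$ in place of the two bounds. This suffices. Indeed, a maximiser $y$ gives the vector $x_i=1+y_i/|y_{m+1}|$ with $\Phi(x)=s$ and $K(x)=M$. This vector is then $\eps$-tight for every $\eps$, so $M=\tau$.

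Given $x$, sort it, append $x_{m+1}=0$, and put $y=(x-\Phi(x)\one/s)/x_1\in\cC$. Then $K(x)=F(y+\kappa\one)\le F(y)\le M$, where $\kappa=(\Phi(x)/s-1)/x_1\ge0$. Suppose that no $C$ works. Then there is a sequence of instances in which $K(x)\approx M$ and $x$ is not $\eps$-tight. We show that $\kappa\approx0$ and $y\approx y^{(j)}$ for some $j\in J$. This gives $x\approx\one_{[j]}/p_j$ and $\tau_j\approx M$, a contradiction.

\medskip\noindent\emph{Step 1: smoothness.}
The variable $S=\sum y_iE_i$ has a log-concave density $\phi$. Chebyshev's sum inequality gives $\EE S\ge0$, so $\PP(S\ge0)\ge1/e$ by Gr\"unbaum's inequality. This holds for all $y\in\cC$, and hence $\tau\le M\le1-1/e$.

Both $y_1$ and $-y_{m+1}$ are at least $1/(2s)$. Some third entry of $y$ is appreciable in absolute value. Otherwise, using $s\le mq_{m+1}$, we would get
\[
 F(y)\approx\frac{q_1}{q_1+q_{m+1}}\le\frac m{2s+m},
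\]
and this is appreciably smaller than $\tau_1=1-(1-\frac1{2s})^m$.

Let $\phi_{z_1\dots z_i}$ be the density of $S+z_1E_1'+\dots+z_iE_i'$, where the $E'$ are further independent standard exponentials. Adding a term $zE'$ turns a density $\psi$ into a density $\psi_z$ with
\begin{equation}\label{eq:knot}
 \psi=\psi_z+z\psi_z'.
\end{equation}
As three coefficients are appreciable, all these densities and their first two derivatives are moderately bounded. Put $h(z)=\phi_z(0)$. Write $h[z,z']$ for the divided difference, with $h[z,z]=h'(z)$. By~\eqref{eq:knot} we have $h[z,z']=-\phi'_{zz'}(0)$. Differentiating Fourier transforms gives
\begin{equation}\label{eq:der}
 \partial_iF=-h(y_i),\qquad \partial_i\partial_{i'}F=-(1+\delta_{ii'})\,h[y_i,y_{i'}].
\end{equation}
In an appreciable neighbourhood of $y$, the first three derivatives of $F$ are moderately bounded. Since $F$ is homogeneous of degree $0$,
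\begin{equation}\label{eq:euler}
 \sum_iy_ih(y_i)=0,\qquad h(y_i)+y_ih'(y_i)+\sum_{i'}y_{i'}h[y_i,y_{i'}]=0.
\end{equation}

Both half-lines carry appreciable mass of $S$, on one of them $\phi\le\phi(0)$, and $\EE S^2$ is moderate. Hence $\phi(0)$ is appreciable. As $\phi'$ is moderate, $h(z)$ and $\phi_{z_1z_2z_3}(0)$ are also appreciable for parameters in $[-1,1]$. In particular $\rho=\sum_ih(y_i)/s$ is appreciable. The derivative of $F$ in direction $\one$ is $-s\rho$, and $F(y+\kappa\one)\approx F(y)$, so $\kappa\approx0$.

Put $\omega=\rho/h$. This function is convex. Indeed, $h(z)=\int_0^\infty\Psi(uz,u)\,du$ for the log-concave function $\Psi(a,u)=\phi(-a)e^{-|u|}$. By Ball's theorem (\cite{Ball}, see also~\cite[Section~2.5]{BGVV}), the function $v\mapsto1/\int_0^\infty\Psi(uv)\,du$ is convex whenever $\Psi$ is log-concave and integrable with $\Psi(0)>0$.

\medskip\noindent\emph{Step 2: $\omega'(y_j)$ is appreciable at every appreciable gap $j$.}
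Every gap can be increased, and an appreciable gap can also be decreased. Since $F(y)\approx M$, Taylor's formula gives $\sum_{i\le j'}h(y_i)\gtrsim\rho\sum_{i\le j'}q_i$ for all $j'$, with $\approx$ for $j'=j$. Hence $h(y_j)\lesssim\rho q_j\le\rho q_{j+1}\lesssim h(y_{j+1})$.

Suppose that $\omega'(y_j)\lesssim0$. By convexity, $h$ is then constant on $[y_{j+1},y_j]$ up to a negligible error. Take three points $z_1,z_2,z_3$ of this interval at appreciable distances, and let $G=\phi_{z_1z_2z_3}$. By~\eqref{eq:knot},
\[
 G'(0)+z_3G''(0)=-h[z_1,z_2]\approx0\qquad\text{and}\qquad G'(0)+z_2G''(0)=-h[z_1,z_3]\approx0.
\]
So $G'(0)\approx G''(0)\approx0$. Choose $z\in\{y_1,y_{m+1}\}$ with $|z|\ge1/2$, and let $\psi=G+zG'$ be the density obtained by deleting this term. Then $\psi(0)\approx G(0)$ and $\psi'(0)\approx0$. By log-concavity, $\psi(u)\le\psi(0)e^{\zeta|u|}$ for a negligible $\zeta$. The mean and variance of $\psi$ are $O(k)$, so $\psi(0)=\Omega(k^{-1/2})$. Put $L=4/\psi(0)=O(\sqrt k)$. As $\int_0^L\psi(-zu)\,du\le2$, we get
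\[
 0\approx\frac{\psi(0)}{1-\zeta}-G(0)=\int_0^\infty\big(\psi(0)e^{\zeta u}-\psi(-zu)\big)e^{-u}\,du\ge2e^{-L}.
\]
This is impossible, because $\eps\le e^{-\sqrt k}$ makes $e^{-L}$ appreciable.

\medskip\noindent\emph{Step 3: blocks.}
Consider those of the three largest gaps that are appreciable. They split $[m+1]$ into intervals, which we call \emph{blocks}. If there are fewer than three such gaps, we set all other gaps to zero and rescale. This changes $y$ negligibly and makes it constant on each block.

A block is \emph{plain} if $q_i$ is constant on it. A \emph{unit} is either a single index in a plain block, or a block on which $y$ is constant. For a unit $I$, let $y_I$ be the value of $y$ on $I$, and let $Q_I=\sum_{i\in I}q_i$. We may shift units by small appreciable amounts that preserve $\sum q_iy_i$, since after sorting and scaling the result lies in $\cC$. Hence $h(y_I)\approx\rho Q_I/|I|$.

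Let $I,I'$ be disjoint units. By~\eqref{eq:der} and the identity $h[z,z']=-h(z)h(z')\omega[z,z']/\rho$, the second derivative of $F$ in direction $\one_I/Q_I-\one_{I'}/Q_{I'}$ equals
\begin{equation}\label{eq:second}
 \rho\Big(\big(1+\tfrac1{|I|}\big)\omega'(y_I)+\big(1+\tfrac1{|I'|}\big)\omega'(y_{I'})-2\omega[y_I,y_{I'}]\Big)
\end{equation}
up to a negligible error, and it must be $\lesssim0$. Suppose that both units lie outside the last block, that $|I|=1$, and that $y_I\ge y_{I'}$. Then, by convexity, \eqref{eq:second} is at least $\rho\omega'(y_{I'})$, which is appreciable by Step~2. So no such pair of units exists.

At most one block other than the last is not plain. Hence there cannot be four blocks. If there are two blocks, then the first has size $1$ or more than $2\ell$, so $y=y^{(j)}$ with $j\in J$, as desired. If there are three, then their sizes satisfy $n_1>2\ell$ and $n_2=1$. It remains to exclude this case.

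\medskip\noindent\emph{Step 4: three blocks.}
The blocks have weights $Q_1=n_1-\ell$, $Q_2=1$, and $Q_3=n_3+d-1$. After scaling, the values on the blocks are
\[
 u_1=(Q_3-u)/Q_1,\qquad u_2=u,\qquad u_3=-1,\qquad\text{where}\quad-1\le u\le u^*=Q_3/(Q_1+1).
\]
Let $\varphi(u)$ be the corresponding value of $F$. The ratio $\lambda=(u_2-u_3)/(u_1-u_3)$ increases from $0$ to $1$ with $u$. Since $n_1\ge3$, the bounds on derivatives in Step~1 hold on the whole segment.

We have $\varphi'=n_1h(u_1)/Q_1-h(u_2)$. At an interior critical point, the first identity in~\eqref{eq:euler} gives $\omega(u_i)=n_i/Q_i$ for $i=1,2,3$. With $W_i=Q_iu_i$ and $\omega_{ii'}=\omega[u_i,u_{i'}]$, the second identity becomes
\[
 (1+1/n_i)W_i\,\omega'(u_i)=1-\sum_{i'\ne i}W_{i'}\omega_{ii'}.
\]
We substitute this into~\eqref{eq:second}, which is now exact, and use $W_1+W_2=-W_3=Q_3$. This gives
\begin{equation}\label{eq:R}
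 W_1u\,\varphi''(u)=\rho Q_3R,\qquad\text{where}\qquad R=1+W_1\omega_{23}+W_2\omega_{13}+W_3\omega_{12}.
\end{equation}
Put $v_3=-(Q_1+\lambda)/s$, $v_2=v_3+\lambda$, and $v_1=v_3+1$, where $s=Q_1+1+Q_3$. The $v_i$ are proportional to the $u_i$, and inserting $\omega(u_i)=n_i/Q_i$ gives
\[
 R=1+\frac{\ell}{Q_1}\Big(v_2+\frac{Q_3v_3}{1-\lambda}\Big)+\frac{d-1}{Q_3}\Big(v_2+\frac{Q_1v_1}{\lambda}\Big).
\]
We take this as the definition of $R$ for all $\lambda\in(0,1)$. At $u=0$ we have $R=d-\ell$. Since $Q_1,Q_3\ge1$,
\[
 s\frac{dR}{d\lambda}=\frac\ell{Q_1}\Big(Q_1+Q_3-\frac{Q_3(Q_1+1)}{(1-\lambda)^2}\Big)+\frac{d-1}{Q_3}\Big(Q_1+Q_3-\frac{Q_1(Q_3+1)}{\lambda^2}\Big)\le-2\lambda.
\]

We claim that $\varphi$ is quasi-convex. Otherwise it has an interior local maximum $u_0$ with smaller values on both sides. This persists if we replace $d$ in $Q_3$ by a slightly larger non-integer, and the calculations above remain valid. By~\eqref{eq:euler} we then have
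\[
 \varphi'(-1)=h(-1)\Big(\frac{n_3+1}{Q_3+1}-1\Big)<0\qquad\text{and}\qquad\varphi'(u^*)=h(u^*)\Big(\frac{n_1}{Q_1}-1\Big)>0.
\]
So there are interior local minima $u_-<u_0<u_+$. As $d\ne\ell$, equation~\eqref{eq:R} shows that $u_0\ne0$. If $u_0>0$, then $R\le0$ at $u_0$, so $R<0$ at $u_+$ and $\varphi''(u_+)<0$. If $u_0<0$, then $R\ge0$ at $u_0$, so $R>0$ at $u_-$ and $\varphi''(u_-)<0$. Both are impossible, and the claim follows.

At our point $y$, both $\lambda$ and $1-\lambda$ are appreciable. By the claim, $\varphi\approx M$ on the whole segment from $y$ to one of the two endpoints. On the middle third of that segment we have $\varphi'\approx\varphi''\approx0$. There the derivation of~\eqref{eq:R} holds up to negligible errors, since all denominators are appreciable. So $R\approx0$ on the middle third, which contradicts the bound on $dR/d\lambda$.
\end{proof}

We now pass to random variables. Let $\nu_j$ be the law of mean $1$ on $\{0,1/p_j\}$. Under $\nu_j^m$ the event $\Phi\ge s$ has probability $\tau_j$.

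\begin{lemma}\label{lem:lower}
Let $X_1,\dots,X_m$ be independent, with values in $[0,2s]$ and means at most $1$, and let $0<\eps\le e^{-\sqrt k}$. Let $\cA\subseteq\{\Phi\ge s\}$ and $T\subseteq[\eps,2s]$ be Borel sets such that no $x\in\cA$ with $x_1\in T$ is $\eps$-tight. Then
\[
 \PP(X\in\cA)\le\tau-\frac1{6s}\big(\eps^C\,\PP(X_1\in T)+1-\EE X_1\big).
\]
In particular, $\PP(\Phi(X)\ge s)\le\tau$. If the $X_i$ have a common law and equality holds, then this law is $\nu_j$ for some $j\in J$ with $\tau_j=\tau$.
\end{lemma}

\begin{proof}
Decrease $X_1$ by $\eps^C$ whenever it lies in $T$. By Lemma~\ref{lem:K} and the Lipschitz bound, the new vector has $K\le\tau$ on the event $X\in\cA$. In particular $P=\PP(X\in\cA)\le\tau\le1-1/e$ by Theorem~\ref{thm:VT}. The new first coordinate has mean $1-\zeta$, where $\zeta$ is the bracket in the statement. Replace it by $2s$ with probability $\zeta/(2s)$, independently of everything else. Its mean stays at most $1$, and a coordinate equal to $2s$ forces $K\le\tau$. So Theorem~\ref{thm:VT} gives $P+(1-P)\zeta/(2s)\le\tau$, which implies the inequality.

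Suppose that equality holds for a common law. Letting $\eps\to0$, we see that this law has mean $1$ and is supported on $0$ and the points $1/p_j$ with $j\in J$ and $\tau_j=\tau$. So it is a mixture of the corresponding laws $\nu_j$. If two indices $j<j'$ occur, then by averaging, equality also holds for $X_1\sim\nu_{j'}$ and $X_2,\dots,X_m\sim\nu_j$. For small $\eps$, no outcome of these variables with $x_1=1/p_{j'}$ is $\eps$-tight, because $j'\ge2$. This contradicts the inequality.
\end{proof}

The next corollary says that a single unusual weight is worth less than it costs.

\begin{corollary}\label{cor:single}
There is an absolute constant $C'$ with the following property. Let $j\in J\setminus\{1\}$ satisfy~\eqref{eq:odds}, and let $g(x)=\PP(\Phi(x,X_2,\dots,X_m)\ge s)$ for independent $X_i\sim\nu_j$. If $0<\eps\le e^{-\sqrt k}$ and $x\in[0,2s]$ is at distance at least $3\eps$ from $0$ and from $1/p$, then
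\[
 g(x)\le g(0)+\beta px-\eps^{C'}+4s(\tau-\tau_j).
\]
\end{corollary}

\begin{proof}
We have $g(0)=\PP(Y\ge j)$, $g(1/p)=g(0)+\beta$, and $\tau_j=g(0)+p\beta$. By Lemmas~\ref{lem:bin} and~\ref{lem:K}, $\beta\ge1/(3k)$. If $x\ge2s-1$, then Lemma~\ref{lem:bin} gives
\[
 g(x)-g(0)\le\PP(Y\le j-1)\le(j-\ell+1)\beta\le\beta px-(1-p)\beta,
\]
which suffices. Otherwise let $X_1$ equal $x$ with probability $\frac1{4s}$, equal $1/p$ with probability $p(1-\frac x{4s})$, and vanish otherwise. Then $\EE X_1=1$ and
\[
 \PP(\Phi(X)\ge s)=\tau_j+\tfrac1{4s}\big(g(x)-g(0)-\beta px\big).
\]
No outcome with $X_1=x$ is $\eps$-tight, so Lemma~\ref{lem:lower} applies with $T=\{x\}$.
\end{proof}

\section{Proof of the Main Lemma}\label{sec:main}

For a configuration, let $\cF\supseteq L_1$ be the set of all $x\in V^m$ with $\Phi(w(x))\ge s$. By Lemma~\ref{lem:lower}, $\mu(\cF)\le\tau$.

\begin{lemma}\label{lem:dich}
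Let $d\ge\ell$ or $k\ge k_0$. Every configuration with $\mu(L_1)+\mu(L_2)\ge\tau-e^{-k}$ satisfies one of the following.
\begin{enumerate}[label=\upshape(\alph*)]
\item $\mu(L_2)\le\frac12\mu(\cF\setminus L_1)$.
\item $\mu(L_1)+\mu(L_2)\le\theta_j-e^{-k}\err(j,A)$ for some $j\in J$ and $A\subseteq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d\ge\ell$, then (a) is trivial. So consider a sequence of counterexamples with $d<\ell$ and $k\to\infty$, and put $\eps=e^{-k^{3/4}}$. Then $e^{-\Omega(k)}$ is negligible and $k^{O(k^{2/3})}$ is moderate. Let $G\subseteq V^r$ be the projection of $L_2$. Note that $m=s+r>2r$.

Any $x\in L_1$ and $x'\in L_2$ differ in more than $s>m/2$ coordinates. Concentration of product measures therefore gives $\mu(L_1)\mu(L_2)\le e^{-m/4}$. Hence $\mu(L_1)\ge\tau-e^{-k/9}$.

Let $\eps_0=e^{-k/(20C)}$, which is negligible. For $j\in J$ with $\tau_j\ge\tau-k\eps_0$, let \emph{cluster $j$} consist of the vertices with $|w-1/p_j|\le\eps_0$, and let $\pi_j$ be its measure. Let \emph{cluster $0$} consist of the vertices with $w\le\eps_0$. By Lemma~\ref{lem:lower}, applied with $\eps_0$, the mean of $w$ is $\approx1$, and the vertices outside all clusters have negligible measure. The index $j>1$ of any cluster satisfies~\eqref{eq:odds}.

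Let $\cF_j$ be the set of tuples with $j$ coordinates in cluster $j$ and the others in cluster $0$. Then
\begin{equation}\label{eq:used}
 \text{if $\pi_j$ is appreciable, so is $\mu(\cF_j)$.}
\end{equation}
To see this, apply Lemma~\ref{lem:lower} with $\eps$, where $T$ is the set of weights in cluster $j$, and $\cA$ corresponds to the tuples in $\cF\setminus\cF_j$ all of whose coordinates lie in clusters.

\medskip\noindent\emph{Case 1: $\pi_j$ is appreciable for some $1\le j<s$.}
Any $j+1$ coordinates in cluster $j$ already give $\Phi\ge s$. So the measure $\sigma$ of the set of $s$-tuples with $\Phi(w)\ge s$ is at least $\PP(\Bin(s,\pi_j)\ge j+1)$. If $j=1$, this is appreciable. If $j>1$, then $k-j>\ell$, and so $r<\ell<2s^{2/3}$ by Lemma~\ref{lem:bin}. In this case
\[
 \sigma\ge\pi_j\,m^{-r-1}\,\PP(\Bin(m,\pi_j)=j)\ge\pi_j\,m^{-r-1}\mu(\cF_j),
\]
which is appreciable by~\eqref{eq:used}.

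A member of $G$ followed by such an $s$-tuple lies in $\cF\setminus L_1$. Hence $\sigma\mu(G)\le\mu(\cF\setminus L_1)\approx0$, so $\mu(G)$ is negligible. As $m\ge2r$, we get $\mu(L_2)\le\mu(G)^2\le\frac12\sigma\mu(G)$, and (a) holds.

\medskip\noindent\emph{Case 2: $\max_{1\le j<s}\pi_j$ is negligible.}
Since $w$ has mean $\approx1$, some $\pi_j$ with $j\ge s$ is appreciable. As $j>m/2$, it follows from~\eqref{eq:used} that $\pi_j\ge1/3$. Then $\mu(\cF_{j'})\le(2/3)^m$ for all $j'\ne j$, so by~\eqref{eq:used} all other $\pi_{j'}$ are negligible. Hence $\pi_j\approx p$.

Lemma~\ref{lem:bin} gives $2r<s$ and $s(1-p)=k-j<2s^{2/3}$. Consequently $2r<2m/3$, the probability $\PP(\Bin(m,p)<2r)$ is negligible, and
\begin{equation}\label{eq:layers}
 \PP(\Bin(m,p)=i)\ge k^{-O(k^{2/3})}\qquad\text{for }j\le i\le m.
\end{equation}
Let $A=\{|w-1/p|\le\eps\}$, $B=\{w\le\eps\}$, and $Z=V\setminus(A\cup B)$. Put $\zeta=\mu(Z)\approx0$ and $a=\mu(A)/(1-\zeta)\approx p$. We bound $L_1\cup L_2$ separately on tuples that avoid $Z$ and on tuples that meet $Z$.

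\emph{Tuples avoiding $Z$.} Let \emph{layer $i$} consist of those with $|x|_A=i$. The set $L_1$ misses all layers below $j$. Let $\alpha$ be the largest proportion of a layer $i\ge j$ that lies outside $L_1$. Since $\mu(L_1)\approx\tau_j$, it follows from~\eqref{eq:layers} that $\alpha$ is negligible.

For $c\le i\le r$, at most an $\alpha$-proportion of the $r$-tuples in $A\cup B$ with $i$ coordinates in $A$ belong to $G$. Indeed, appending $s$ vertices of $A$ to a member of $G$ gives a tuple of layer $i+s$ outside $L_1$. So $L_2$ contains at most an $\alpha$-proportion of each layer $i\ge c$, and at most an $\alpha^2$-proportion of each layer $i\ge2r$. Put
\[
 \Theta(a)=\PP(\Bin(m,a)\ge j)+\PP(\Bin(m,a)<c).
\]
Then $L_1\cup L_2$ has relative measure at most $\Theta(a)-b\alpha$ in $(A\cup B)^m$, for some $b\ge k^{-O(k^{2/3})}$. Note that $b$ is much larger than $m\eps$.

We next bound $a$. Let $w_A$, $w_B$, and $\bar w$ be the means of $w$ on $A$, $B$, and $A\cup B$. On layer $j$ we have $\Phi\ge s-m\eps$, and on its intersection with $L_1$ we have $\Phi\ge s$. Averaging and using concavity, we get
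\[
 (j-\ell)w_A+(m-j)w_B\ge s-m\eps\alpha.
\]
Here $j-\ell=sp$ and $m-j=s(1-p)-d$. Therefore
\[
 p\bar w=apw_A+p(1-a)w_B\ge a(1-2\eps\alpha)+(p-a+ad/s)w_B\ge a-2\eps\alpha.
\]
As $w$ has mean at most $1$, we conclude that
\[
 a\le a^*:=p-\frac p{1-\zeta}\int_Z(w-1)\,d\mu+2\eps\alpha.
\]
We have $\Theta(p)=\theta_j\approx\tau_j=g(0)+p\beta$, and $\Theta'\approx m\beta$ at all points negligibly close to $p$. So the tuples avoiding $Z$ contribute at most
\begin{equation}\label{eq:first}
 \theta_j-m\int_Z\big(g(0)+\beta pw\big)\,d\mu-\frac{m\beta}2(a^*-a)-\frac b2\alpha+\zeta'\zeta
\end{equation}
to $\mu(L_1)+\mu(L_2)$, where $\zeta'$ is negligible.

\emph{Tuples meeting $Z$.} Fix one coordinate $z\in Z$. With probability $\approx1$, the other coordinates lie in clusters $0$ and $j$. Rounding their weights to $0$ and $1/p$ changes $\Phi$ by at most $m\eps_0$, and raising $w(z)$ by $2m\eps_0$ makes up for this. So the conditional probability of $L_1$ is $\lesssim g(\min\{w(z)+2m\eps_0,2s\})$. By Corollary~\ref{cor:single}, it is at most $g(0)+\beta pw(z)-\kappa$, where $\kappa$ is appreciable and independent of $z$. The conditional probability of $L_2$ is negligible. Indeed, with probability $\approx1$ at least $r$ other coordinates lie in $A$, and the first $r$ of them form a member of $G$ with probability at most $\alpha$.

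Summing over the $m$ coordinates and adding~\eqref{eq:first}, we obtain
\[
 \mu(L_1)+\mu(L_2)\le\theta_j-\kappa'\big(\zeta+\alpha+(a^*-a)\big)
\]
with $\kappa'$ appreciable. Finally, $\err(j,A)$ is at most a moderate multiple of $\zeta+\alpha+(a^*-a)$. So (b) holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Now $k,\ell,d$ are fixed and $\gamma\le e^{-k}$ is small. If (b) holds, then $\theta_j\ge\theta-\gamma$, so $j$ is optimal, and $\err(j,A)\le e^k\gamma$.

If (a) holds, then $\theta-\gamma\le\mu(\cF)-\frac12\mu(\cF\setminus L_1)\le\tau$. For small $\gamma$ this forces $\theta=\tau$. It also gives $\mu(L_2)\le\gamma$ and $\mu(\cF)\ge\tau-\gamma$. The set $\{\Phi\ge s\}$ is closed, and the laws on $[0,2s]$ of mean at most $1$ form a weakly compact set. By the equality case of Lemma~\ref{lem:lower}, for small $\gamma$ the law of $w$ is as close as we wish to some $\nu_j$ with $\tau_j=\tau$. This $j$ is optimal. Let $A=\{w\ge1\}$. If all coordinates of $x\in L_1$ satisfy $|w-\one_A/p_j|\le1/(4k)$, then $|x|_A\ge j$. Hence $\err(j,A)\le\xi$.
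\end{proof}

We also record what we need about optimal indices. For $j>1$ and $0\le i<j$ put
\[
 \gamma_i=2f(j)-2f(\max\{i,\ell\}+1).
\]
Then $\gamma_{j-1}=0$, and $2\le\gamma_i\le2k$ for $i\le j-2$. For $j=1$ put $\gamma_0=0$.

\begin{lemma}\label{lem:opt}
Let $d\ge\ell$ or $k\ge k_0$, and let $j$ be optimal. There is $\kappa\in(0,\beta]$ such that $\beta'\le\kappa/(20k^2)$ and
\[
 \PP(i\le Y\le j-2)\le\gamma_i\beta-\kappa\qquad\text{for all }0\le i\le j-2.
\]
Moreover, for large $n$ the minimum $d$-degree of $\cX_j(n)$ is attained inside $B$.
\end{lemma}

\begin{proof}
The case $j=1$ is trivial, so let $j>1$. For $i\le\ell$ we have $\gamma_i=2j-3\ell-1\ge j-\ell$, so Lemma~\ref{lem:bin} gives the inequality with margin $\beta/k\ge1/(3k^2)$. For $i>\ell$ put $x=(1+\gamma_i)/p\le2s$. The vector consisting of $x$ and $i$ entries $1/p$ has $\Phi=s$, so $g(x)\ge\PP(Y\ge i)$. Corollary~\ref{cor:single} gives the inequality with margin $e^{-C'\sqrt k}-4s(\tau-\tau_j)$. If $d\ge\ell$, then $\tau_j=\tau$ and $\beta'=0$. Otherwise $k$ is large, and both $\tau-\tau_j$ and $\beta'$ are at most $se^{-s/4}$. In both cases a suitable $\kappa$ exists.

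A $d$-set meeting $A$ has relative degree at least $\tau_j+(1-p)\beta-o(1)$. This exceeds $\theta_j$, because either $\theta_j=\tau_j$, or $k$ is large and $\theta_j-\tau_j\le e^{-s/4}$.
\end{proof}

\section{The non-extremal case}\label{sec:nonext}

The \emph{$\ell$-components} of a $k$-graph are the classes of edges under the equivalence relation generated by $|e\cap e'|\ge\ell$. A \emph{perfect fractional $\ell$-cycle tiling} is a nonnegative weighting of homomorphisms from $\ell$-cycles that covers every vertex with total weight $1$, counting preimages with multiplicity. We use the following result, which applies because $k-\ell$ does not divide $k$.

\begin{theorem}[{Lang and Sanhueza-Matamala~\cite[Theorem~2.4]{LS}}]\label{thm:LS}
Let $N\ge k$, and let $\mathsf P$ be a family of $N$-vertex $k$-graphs. Suppose that each $\cG\in\mathsf P$ is assigned a spanning $\ell$-component $\cG^*$ that has a perfect fractional $\ell$-cycle tiling. Suppose also that $(\cG-x)^*\cup(\cG-y)^*$ is $\ell$-connected whenever $\cG$ has $N+1$ vertices and $\cG-x,\cG-y\in\mathsf P$.

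Let $\cH$ be a $k$-graph on $n\in s\mathbb N$ vertices, with $n$ large. If for every $2k$-set at least a $(1-1/N^2)$-proportion of its $N$-element supersets induce a member of $\mathsf P$, then $\cH$ has a Hamiltonian $\ell$-cycle.
\end{theorem}

Fix constants $1/k,\xi\gg\xi_2\gg\xi_1\gg\gamma\gg1/N\gg1/n$. Call an $N$-vertex $k$-graph $\cG$ \emph{dense} if $\delta_d(\cG)\ge(\theta-2\gamma)\binom{N-d}m$. We view the link of a $d$-set as a symmetric subset of $V(\cG)^m$.

\begin{lemma}\label{lem:comp}
Every dense $\cG$ has a spanning $\ell$-component $\cG^*$, and these components satisfy the connectivity condition of Theorem~\ref{thm:LS}. If $d\ge\ell$, then $\cG^*=\cG$. If $d<\ell$, then every $d$-set has a link of measure at least $0.15$ in $\cG^*$.
\end{lemma}

\begin{proof}
For $d>\ell$ this is immediate, since every $d$-set lies in an edge. Let $d\le\ell$, so that $0\le r\le s-2$. The link of a $d$-set $D$ has measure at least $\theta'=\tau_1-3\gamma$. Split it according to the components of $\cG$ into parts of measures $y_1\ge y_2\ge\cdots$. If $r=0$, there is only one part. If $r\ge1$, the parts have disjoint projections to $r$ coordinates. By the Loomis--Whitney inequality, a symmetric set of measure $y$ has a projection of measure at least $y^{i/m}$ to $i$ coordinates. So $\sum y_i^{r/m}\le1$, and hence $\theta'\le y_1^{s/m}$. This last bound also holds for $r=0$.

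Since $\tau_1>1-e^{-m/(2s)}$, we have $\theta'>0.39$ and $y_1>0.15$. The largest part has a projection of measure at least $(\theta')^{(r+1)/s}$ to $r+1$ coordinates, and this exceeds $0.52$. Indeed, either $r+1\le2s/3$, or else $s\ge4$ and $m\ge3s/2$, in which case $\theta'>0.52$.

If $|D\cap D'|=d-1$, then these projections for $D$ and $D'$ intersect. So the two largest parts give edges sharing $d-1+r+1=\ell$ vertices. Hence all largest parts belong to a single component $\cG^*$. For the connectivity condition, compare in the same way the two links of one $d$-set that avoids $x$ and $y$.
\end{proof}

\begin{lemma}\label{lem:tiling}
Let $\cG$ be dense, and suppose that $\cG^*$ has no perfect fractional $\ell$-cycle tiling. Then there are an optimal $j$, a vertex set $A$, and a $d$-set $D$ such that $|A|=(p_j+O(\xi_2))N$, only $O(\xi_2N^k)$ edges of $\cG$ are middle, and the link of $D$ differs from $\{x\colon |x|_A\ge j\text{ or }|x|_A<j-s\}$ in measure $O(\xi_2)$.
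\end{lemma}

\begin{proof}
Let $e$ be an edge, and choose any $2\ell$ of its vertices. An $\ell$-cycle with four edges maps onto $e$ so that the chosen vertices have two preimages each and the others have four. By Farkas' lemma there is therefore a real function $y$ on the vertices, with negative sum, such that $\Phi(y|_e)\ge0$ for all $e\in\cG^*$. Let $D$ consist of $d$ vertices with the smallest values, and let $\bar y<0$ be the mean of $y$ on $D$. Put $w=0$ on $D$ and $w=\min\{2s,1+y/|\bar y|\}$ elsewhere. Then $w\ge0$ has mean less than $1$. Every $e\in\cG^*$ that contains $D$ or avoids $D$ has $\Phi(w|_e)\ge s$. Here we use that averaging $y$ over $D$ does not decrease the concave symmetric function $\Phi$.

Let $L_1$ and $L_2$ be the links of $D$ in $\cG^*$ and in $\cG\setminus\cG^*$. Together with $w$ they form a configuration. By Lemma~\ref{lem:main}, $\err(j,A)\le\xi_1$ for some optimal $j$ and some $A$. The link of $D$ has measure at least $\theta_j-3\gamma$, so the assertions about $|A|$ and $D$ follow.

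Let $Z$ consist of $D$, the vertices with $|w-\one_A/p_j|>1/(4k)$, and enough further vertices to make $A'=A\setminus Z$ have size at most $p_jN$. We can arrange that $|Z|=O(\xi_1N)$. Every edge of $\cG^*$ avoiding $Z$ has at least $j$ vertices in $A'$.

Let $D'$ be any $d$-set disjoint from $A\cup Z$. Its links in $\cG^*$ and in $\cG\setminus\cG^*$, restricted to tuples avoiding $Z$, form a configuration with the weight function $\one_{A'}/p_j$. Their total measure is $\theta-O(\xi_1)$. Apply Lemma~\ref{lem:main} with $\xi_2$ in place of $\xi$. By the first two terms of $\err$, it returns the same index $j$ and a set differing from $A'$ in $O(\xi_2N)$ vertices. So $D'$ lies in $O(\xi_2N^m)$ middle edges. Every middle edge that avoids $Z$ contains such a set $D'$, because $j\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonext}]
Let $\mathsf P$ be the family of dense $\cG$ for which $\cG^*$ has a perfect fractional $\ell$-cycle tiling. To see that samples of $\cH$ lie in $\mathsf P$, we recover $A$ from a small part of the sample, as in~\cite{GGR}.

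For optimal $j$, let $a_j$ be the midpoint of the two numbers
\[
 \PP(Y\ge j)+\PP(Y<c)\qquad\text{and}\qquad\PP(Y\ge j-1)+\PP(Y<c-1).
\]
The second exceeds the first by $\beta-\beta'$, which is positive by Lemma~\ref{lem:opt}. For a $d$-set $D$ of $\cH$, let $A_{D,j}$ be the set of vertices $v\notin D$ for which $D\cup\{v\}$ has relative degree at least $a_j$ in $\cH$.

Let $S$ be a random $N$-element superset of a given $2k$-set. By Azuma's inequality and a union bound, the following hold with probability at least $1-N^{O(1)}e^{-\Omega(N)}>1-1/N^2$.
\begin{itemize}
\item The relative degree of every $d$-set and every $(d+1)$-set in $\cH[S]$ is within $\gamma$ of its value in $\cH$.
\item For all $d$-sets $D\subseteq S$ and all optimal $j$, the density of $A_{D,j}$, and the density of the edges that are middle with respect to $j$ and $A_{D,j}$, are within $\gamma$ of their values in $\cH$.
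\end{itemize}
Such an $\cH[S]$ is dense. If it is not in $\mathsf P$, take $j$, $A$, and $D$ from Lemma~\ref{lem:tiling}. The description of the link of $D$ shows that $A$ and $A_{D,j}\cap S$ differ in $O(\xi_2N)$ vertices. Then $A_{D,j}$ shows that $\cH$ is $(j,\xi)$-extremal, contrary to our assumption. So Theorem~\ref{thm:LS} applies.
\end{proof}

\section{The extremal case}\label{sec:ext}

As in~\cite{HZa,BMSSSb}, we first build short paths that cover the atypical vertices and correct the sizes of the two sides. Fix an optimal $j$ and constants $1/k,\eta\gg\eps\gg\xi\gg1/n$. In this section, $o(\cdot)$ refers to $\xi\to0$ and $n\to\infty$ with $\eps$ fixed, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$.

Given a partition $V(\cH)=A\cup B$, call a $k$-set $e$ \emph{required} if $|e\cap A|=j$ or $|e\cap A|<c$. Call it \emph{missing} if it is required but not an edge. Required sets and middle sets have at least $d$ vertices in $B$. For a family $\mathcal M$ of $k$-sets put
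\[
 \wt(\mathcal M)=\binom{|B|}d^{-1}\binom n{m-1}^{-1}\sum_{e\in\mathcal M}\binom{|e\cap B|}d.
\]
Let $\Sigma(|A|)$ be the number of non-middle $k$-sets containing a given $d$-set in $B$. Summing the degrees of all $d$-sets in $B$, we get
\begin{equation}\label{eq:count}
 \wt(\text{middle edges})-\wt(\text{missing sets})\ge\big(\delta_d(\cH)-\Sigma(|A|)\big)\Big/\binom n{m-1}.
\end{equation}
For $a=(p+o(1))n$ we have $\Sigma(a+1)-\Sigma(a)=(\beta-\beta'+o(1))\binom n{m-1}$. Hence, whenever $|A|=(p+o(1))n$ and there are $o(n^k)$ middle edges, there are $o(n^k)$ missing sets.

Start with a set $A_0$ showing that $\cH$ is extremal. Let $A$ be the set of vertices $v$ that lie in at least $\eps n^{k-1}$ edges $e$ with $c\le|(e\setminus\{v\})\cap A_0|<j$. With respect to $A_0$, a vertex of $A\setminus A_0$ lies in many middle edges, and a vertex of $A_0\setminus A$ lies in many missing sets. So $|A\triangle A_0|=o(n)$. From now on all notions refer to $A$ and its complement $B$.

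For $v\in A$, let $i(v)$ be the least $i\ge\max\{c,0\}$ such that $v$ lies in at least $\eps n^{k-1}/(2k)$ edges with exactly $i$ other vertices in $A$. Then $i(v)\le j-1$. Call $v$ \emph{strong} if $i(v)\le j-2$. Every $v\in B$ lies in at most $2\eps n^{k-1}$ middle edges. Summing the degrees of the $d$-sets in $B$ through $v$, we see that $v$ lies in $O(\eps n^{k-1})$ missing sets.

A vertex is \emph{typical} if it lies in at most $\sqrt\eps\,n^{k-1}$ missing sets. An $\ell$-set is \emph{typical} if it lies in at most $\eps n^s$ missing sets. All vertices of $B$ are typical. There are $o(n)$ strong or atypical vertices and $o(n^\ell)$ atypical $\ell$-sets. An $\ell$-set is \emph{high} if it has at least $c$ vertices in $A$, and \emph{low} otherwise. Low sets exist only if $j>s$.

The \emph{cost} of an $\ell$-path or $\ell$-cycle is $\sum_e(|e\cap A|-j)$, summed over its edges, plus a correction. For $j>1$ the correction is the number of vertices of $B$ in joints. For $j=1$ it is the number of vertices of $A$ that lie on the path or cycle but in no joint. Put
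\[
 q=(j-\ell)t-|A|\quad\text{if }j>1,\qquad\text{and}\qquad q=t-2|A|\quad\text{if }j=1.
\]
Then $|q|=o(n)$. By double counting, a cycle with $t$ edges has cost $-q$ if and only if it has exactly $|A|$ vertices in $A$.

We call an $\ell$-path \emph{usable} if its ends are typical, at least one end is high, and, in the case $j=1$, each end has at most one vertex in $A$. A usable path with a low end is a \emph{bridge}.

\begin{lemma}\label{lem:embed}
Suppose that a family of disjoint usable paths covers $o(n)$ vertices, including all atypical ones. If it contains no bridge and has total cost at most $-q$, or if it contains exactly two bridges, then $\cH$ has a Hamiltonian $\ell$-cycle.
\end{lemma}

\begin{proof}
We first extend the paths to a template. This is a cycle with $t$ edges and cost $-q$ whose new vertices are positions labelled $A$ or $B$. Every new edge will have the pattern of a required set and contain at most one old end.

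If there are two bridges, join their low ends by a path all of whose new positions are labelled $B$. Each new edge lowers the cost, so $o(n)$ edges bring the total cost to at most $-q$. Now all remaining ends are high. Let $z=o(n)$ be the amount by which the total cost is below $-q$.

For $j>1$, close the cycle using edges with exactly $j$ positions in $A$. This is possible because a high end has at most $k-j$ vertices in $B$. The new joints lie in $A$, except that $z$ of them have one position in $B$. We place these far from each other and from the old ends.

For $j=1$, first attach to each end meeting $A$ an edge whose new positions lie in $B$. Then close the cycle using pieces of two types, both with ends in $B$. We use $z$ single edges with one position in $A$. For each remaining vertex of $A$, we use a pair of edges whose only position in $A$ is in their common joint. The resulting cycle has $2|A|+q=t$ edges.

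In both cases the number of positions with each label equals the number of unused vertices of that side. Fill the positions by two independent uniformly random bijections. A bad event specifies the vertices in the free positions of one new edge so that it becomes a missing set. The bad events involving a given position have total probability $O(\sqrt\eps)$, since the position lies in at most two edges and the old ends are typical. The bad events involving a given vertex also have total probability $O(\sqrt\eps)$. Indeed, the vertex is typical, so edges without an old end contribute $O(\sqrt\eps)$, and each of the $o(n)$ edges with an old end contributes $O(1/n)$. By the local lemma for random permutations~\cite{LuSz,HaSr}, some assignment avoids all bad events.
\end{proof}

\begin{lemma}\label{lem:vertex}
Every $v\in A$ lies on a usable two-edge path of cost $-\gamma_{i(v)}$ that is not a bridge. Apart from $v$, the path can be chosen to avoid any given set of $o(n)$ vertices.
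\end{lemma}

\begin{proof}
Let $i=i(v)$. Consider the $(k-1)$-sets that form an edge with $v$ and have exactly $i$ vertices in $A$. Of these, $\Omega(\eps n^{k-1})$ avoid the given set and have only typical $\ell$-subsets. By averaging, $\Omega(\eps n^s)$ of them contain a common $(\ell-1)$-set with exactly $\min\{\ell-1,\max\{i-\ell,0\}\}$ vertices in $A$. Two of them meet in this set only. They give a two-edge path with $v$ in its middle joint. Choose both ends with $\min\{i,\ell\}\ge c$ vertices in $A$. For $j=1$ the cost is $0$. For $j>1$ it is $2(i+1-j)+\max\{2\ell-1-i,0\}$ if $i\ge\ell$, and $3\ell+1-2j$ if $i\le\ell$. In each case this equals $-\gamma_i$.
\end{proof}

We also need to extend middle edges. Let $L$ be an $\ell$-set contained in a middle edge. Call $L$ \emph{good} if it lies in at least $\eps n^s$ edges $L\cup T$ that have at most $j$ vertices in $A$ and, if $L$ is high, satisfy $|T\cap A|\ge c$. Otherwise call $L$ \emph{bad}. A middle edge is \emph{clean} if it contains no bad $\ell$-set.

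\begin{lemma}\label{lem:clean}
If there are $b$ bad sets, then
\[
 \wt(\text{clean edges})\ge\big(\delta_d(\cH)-\Sigma(|A|)\big)\Big/\binom n{m-1}+\Omega(bn^{s-k+1}).
\]
Moreover, every clean edge extends to a usable three-edge path of cost at most $-1$, whose new vertices avoid any given set of $o(n)$ vertices.
\end{lemma}

\begin{proof}
If $j\le s$ or $L$ is low, then a bad set $L$ lies in at most $\eps n^s$ middle edges, and hence in $\Omega(n^s)$ missing sets. Let $j>s$ and let $L$ be bad and high. Now $k$ is large, and Lemma~\ref{lem:bin} gives $c<s/2$ and $s(1-p)<2s^{2/3}$. Among the $s$-sets $T$, the proportion with $|T\cap A|<c$ is at most $2^s(1-p)^{s/2}+o(1)=e^{-\Omega(k\log k)}$. The proportion with $|(L\cup T)\cap A|=j$ is at least $2^{-s}s^{-(k-j)}-o(1)=e^{-O(k)}$. In these two estimates the implied constants are absolute.

So in all cases a bad set lies in $\Omega(n^s)$ missing sets, and in at least $8^k$ times as many missing sets as middle edges. A $k$-set has at most $2^k$ subsets of size $\ell$, and $1\le\binom{|e\cap B|}d\le2^k$ for all sets $e$ concerned. Hence the unclean middle edges have at most half the weight of the missing sets, and the missing sets have weight $\Omega(bn^{s-k+1})$. The inequality follows from~\eqref{eq:count}.

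In a clean edge $e$, choose first one end and then the other, each with as many vertices of $A$ as possible. The first end is high. The cost is $-1$ if $j=1$, and it is $\max\{|e\cap A|,2\ell\}-j\le-1$ if $j>1$.

Extend each end $L$ by an edge $L\cup T$ as in the definition of good sets, where $T$ avoids all forbidden vertices and has only typical $\ell$-subsets. Choose the new end inside $T$, with as many vertices of $A$ as possible. It is high if $L$ is. For $j=1$ this does not increase the cost, since the new end contains $T\cap A$. For $j>1$, let the new edge have $j-x$ vertices in $A$. Then $|T\cap A|\ge\ell-x$, so the new end has at most $x$ vertices in $B$. Again the cost does not increase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $\Gamma$ be the sum of $\gamma_{i(v)}$ over all strong vertices $v$. If $\Gamma\ge q$, we cover all strong and atypical vertices by Lemma~\ref{lem:vertex} and apply Lemma~\ref{lem:embed}. So assume $\Gamma<q$.

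It suffices to find $q+1$ disjoint clean edges, or just $q$ if $j\le s$. Indeed, Lemma~\ref{lem:clean} extends them to disjoint usable paths of negative cost. Among these there are two bridges or $q$ paths that are not bridges, and we keep only those. We then cover the remaining atypical vertices by Lemma~\ref{lem:vertex} and apply Lemma~\ref{lem:embed}.

Let $q_0=\lceil f(j)t\rceil-1-|A|\ge0$. Then $q=q_0+1$ if $j>1$, and $q\le2q_0+2$ if $j=1$. There are no strong vertices for $j=1$, so $\Gamma\le q_0$ in both cases.

For $v\in A$, the $k$-sets through $v$ with exactly $i$ other vertices in $A$ have weight $\PP(Y=i)+o(1)$. So the middle edges through any vertex that is not strong have weight at most $\beta'+O(\eps)$. By Lemma~\ref{lem:opt}, those through a strong vertex $v$ have weight at most $\gamma_{i(v)}\beta-\kappa+\beta'+O(\eps)$.

\medskip\noindent\emph{Case 1: $q_0\ge1$.}
By Lemma~\ref{lem:opt} we have $\delta_d(\cH)>\Sigma(|A|+q_0)$. So the clean edges have weight at least $q_0(\beta-\beta'-o(1))$. The number of strong vertices lies between $\Gamma/(2k)$ and $q_0$. Hence the clean edges that avoid all strong vertices have weight at least
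\[
 (q_0-\Gamma)\beta+\frac{\Gamma\kappa}{2k}-q_0\big(2\beta'+O(\eps)\big)\ge q_0\Big(\frac\kappa{2k}-2\beta'-O(\eps)\Big).
\]
As $\beta'\le\kappa/(20k^2)$ and $q\le4q_0$, this exceeds $kq(\beta'+O(\eps))$. So these edges cannot be covered by $kq$ vertices, and a maximal matching among them has at least $q+1$ edges.

\medskip\noindent\emph{Case 2: $q_0=0$.}
Now there are no strong vertices, and $\delta_d(\cH)>\Sigma(|A|)$. By Lemma~\ref{lem:clean} there is a clean edge. This is enough if $1<j\le s$, or if $j=1$ and $t$ is odd, since then $q=1$.

Let $j>s$, so that again $q=1$. The edges of the third kind in $\cX_j(n)$ show that $\delta_d(\cX_j(n))=\Sigma(|A|)+(\beta'+o(1))\binom n{m-1}$. So the clean edges have weight at least $\beta'+\eta/2$, and they do not all pass through one vertex. An intersecting family without a common vertex has $O(n^{k-2})$ members, and hence weight $o(1)$. So there are two disjoint clean edges, as required.

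Finally, let $j=1$ and let $t$ be even, so that $q=2$. The middle edges are the edges of $\cH[B]$. We are done if two clean edges are disjoint. If two clean edges share exactly $\ell$ vertices, they form a path of cost $-2$ with good ends. We extend this path as in Lemma~\ref{lem:clean} and finish as before. If neither happens, then by~\eqref{eq:FF} there are $O(n^{s-1})$ clean edges, of total weight $O(n^{s-k})$. Lemma~\ref{lem:clean} then shows that there is no bad set, so every edge of $\cH[B]$ is clean. Hence $\delta_d(\cH[B])\le\ex_d(|B|)$, and so
\[
 \delta_d(\cH)\le\Sigma(|A|)+\ex_d(|B|)=\delta_d(\cX_1(n)),
\]
contrary to our assumption.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski, and B. Sudakov, \emph{Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels}, J. Combin. Theory Ser. A \textbf{119} (2012).

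\bibitem{Ball} K. Ball, \emph{Logarithmically concave functions and sections of convex sets in $\mathbb R^n$}, Studia Math. \textbf{88} (1988).

\bibitem{BMSSSa} J. de O. Bastos, G. O. Mota, M. Schacht, J. Schnitzer, and F. Schulenburg, \emph{Loose Hamiltonian cycles forced by large $(k-2)$-degree -- approximate version}, SIAM J. Discrete Math. \textbf{31} (2017).

\bibitem{BMSSSb} J. de O. Bastos, G. O. Mota, M. Schacht, J. Schnitzer, and F. Schulenburg, \emph{Loose Hamiltonian cycles forced by large $(k-2)$-degree -- sharp version}, Contrib. Discrete Math. \textbf{13} (2018).

\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas, and B.-H. Vritsiou, \emph{Geometry of isotropic convex bodies}, Amer. Math. Soc., 2014.

\bibitem{BHS} E. Bu\ss, H. H\`an, and M. Schacht, \emph{Minimum vertex degree conditions for loose Hamilton cycles in $3$-uniform hypergraphs}, J. Combin. Theory Ser. B \textbf{103} (2013).

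\bibitem{CSW} C. Chi, S. Sun, and Y. Wang, \emph{A proof of the Erd\H{o}s Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables}, arXiv:2610.16203.

\bibitem{FF} P. Frankl and Z. F\"uredi, \emph{Forbidding just one intersection}, J. Combin. Theory Ser. A \textbf{39} (1985).

\bibitem{Fu} W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang, and Z. Zhou, \emph{Sharp small-deviation inequalities for sums of independent nonnegative random variables}, arXiv:2607.23980.

\bibitem{GHSW} L. Gan, J. Han, L. Sun, and G. Wang, \emph{Large $Y_{k,b}$-tilings and Hamilton $\ell$-cycles in $k$-uniform hypergraphs}, arXiv:2109.00722.

\bibitem{GGR} O. Goldreich, S. Goldwasser, and D. Ron, \emph{Property testing and its connection to learning and approximation}, J. ACM \textbf{45} (1998).

\bibitem{HS} H. H\`an and M. Schacht, \emph{Dirac-type results for loose Hamilton cycles in uniform hypergraphs}, J. Combin. Theory Ser. B \textbf{100} (2010).

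\bibitem{HSW} J. Han, L. Sun, and G. Wang, \emph{Minimum degree conditions for Hamilton $\ell$-cycles in $k$-uniform hypergraphs}, arXiv:2503.05275.

\bibitem{HZa} J. Han and Y. Zhao, \emph{Minimum codegree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs}, J. Combin. Theory Ser. A \textbf{132} (2015).

\bibitem{HZb} J. Han and Y. Zhao, \emph{Minimum vertex degree threshold for loose Hamilton cycles in $3$-uniform hypergraphs}, J. Combin. Theory Ser. B \textbf{114} (2015).

\bibitem{HZc} J. Han and Y. Zhao, \emph{Forbidding Hamilton cycles in uniform hypergraphs}, J. Combin. Theory Ser. A \textbf{143} (2016).

\bibitem{HaSr} D. G. Harris and A. Srinivasan, \emph{A constructive Lov\'asz local lemma for permutations}, Theory Comput. \textbf{13} (2017).

\bibitem{KKMO} P. Keevash, D. K\"uhn, R. Mycroft, and D. Osthus, \emph{Loose Hamilton cycles in hypergraphs}, Discrete Math. \textbf{311} (2011).

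\bibitem{KO} D. K\"uhn and D. Osthus, \emph{Loose Hamilton cycles in $3$-uniform hypergraphs of high minimum degree}, J. Combin. Theory Ser. B \textbf{96} (2006).

\bibitem{LS} R. Lang and N. Sanhueza-Matamala, \emph{Loose Hamiltonicity}, arXiv:2512.08837.

\bibitem{LuSz} L. Lu and L. Sz\'ekely, \emph{Using Lov\'asz local lemma in the space of random injections}, Electron. J. Combin. \textbf{14} (2007).

\bibitem{RSY} Y. Rinott, M. Scarsini, and Y. Yu, \emph{A Colonel Blotto gladiator game}, arXiv:1205.5788.

\bibitem{SB} G. J. Sz\'ekely and N. K. Bakirov, \emph{Extremal probabilities for Gaussian quadratic forms}, Probab. Theory Related Fields \textbf{126} (2003).

\bibitem{VT} N. Vlassis and P. S. Thomas, \emph{An exact distribution-free test for means of nonnegative random variables}, arXiv:2607.08415.

\end{thebibliography}

\end{document}
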